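\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Uniqueness and smooth fit for an eigenvalue problem with gradient constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pairs $(\lambda,u)$ that solve
$$
\max\{\lambda+F(D^2u)-f(x),H(Du)\}=0,\quad x\in\R^n,
$$
with $F$ elliptic, concave and homogeneous and $f$ convex and superlinear. Hynd showed that a natural growth condition on $u$ determines $\lambda$, and left open whether it determines $u$ up to a constant. We prove that it does whenever $F$ is uniformly elliptic. We also obtain a sharp bound on $D^2u$ that requires neither smoothness nor strict convexity of the constraint. When $F(D^2u)=-\Delta u$ and $f,H$ are smooth with positive definite hessians, we show that $u\in C^{2,1}_{\rm loc}(\R^n)$ and that the free boundary is $C^\infty$. This also holds for the discounted equation, and so extends the planar theorem of Soner and Shreve, for smooth data, to every dimension.
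\end{abstract}

\section{Introduction}

Suppose that a controller pushes a Brownian particle in $\R^n$, and pays both a running cost $f$ and the distance pushed. Minimizing the long run average cost leads to the PDE
\begin{equation}\label{model}
\max\{\lambda-\Delta u-f(x),|Du|-1\}=0,\quad x\in\R^n,
\end{equation}
in which the number $\lambda$ and the function $u$ are both unknown \cite{Hynd12,MRT}. In \cite{Hynd}, R. Hynd introduced the fully nonlinear version
\begin{equation}\label{eig}
\max\{\lambda+F(D^2u)-f(x),H(Du)\}=0,\quad x\in\R^n,
\end{equation}
which is the subject of this paper. Solutions are always continuous viscosity solutions \cite{CIL}.

We keep his hypotheses on $f$ and $F$. Thus $f$ is convex, $f(x)/|x|\to\infty$ as $|x|\to\infty$, and there are $0\le\theta\le\Theta$ such that
\begin{equation}\label{Fass}
\begin{cases}
-\Theta\tr N\le F(M+N)-F(M)\le-\theta\tr N & (N\ge0)\\
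F(tM)=tF(M) & (t\ge 0)\\
F(M)+F(N)\le F(M+N)
\end{cases}
\end{equation}
for symmetric matrices $M,N$. Uniform ellipticity means $\theta>0$. A weaker condition is the positivity of
$$
\theta_0:=\min_{|e|=1}\{-F(e\otimes e)\}\ge\theta.
$$
Of $H\in C(\R^n)$ we ask only that
\begin{equation}\label{Hass}
K:=\{H\le0\}\ \text{is compact and convex},\qquad 0\in\inte K=\{H<0\}.
\end{equation}
The last equality, which is implicit in \cite{Hynd}, ensures that \eqref{eig} depends on $H$ only through $K$. With $\ell(x):=\max_{p\in K}p\cdot x$, an {\it eigenfunction} is a solution of \eqref{eig} such that
\begin{equation}\label{growth}
\lim_{|x|\to\infty}\frac{u(x)}{\ell(x)}=1.
\end{equation}

The main theorem of \cite{Hynd} concerns strictly convex $K$. It says that eigenfunctions exist for exactly one value $\lambda^*$, and that one of them is convex. If moreover $\theta>0$ and $D^2H$ is bounded between two positive multiples of $I_n$, there is a convex eigenfunction with bounded second derivatives. Uniqueness of eigenfunctions was left open, except among convex functions when $n=1$ and among convex radial functions for rotationally invariant data. Our first result settles this question and removes all of the extra hypotheses on $H$.

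\begin{thm}\label{T1}
Assume \eqref{Fass} and \eqref{Hass}, and let $f$ be convex and superlinear.\\
(i) Eigenfunctions exist for exactly one $\lambda=\lambda^*$, and there is a convex eigenfunction $u^*$.\\
(ii) If $\theta_0>0$, then $Du^*$ is Lipschitz and
\begin{equation}\label{sharp}
0\le D^2u^*\le\frac{\lambda^*-\min f}{\theta_0}\,I_n\quad\text{almost everywhere.}
\end{equation}
(iii) If $\theta>0$, every eigenfunction differs from $u^*$ by a constant.
\end{thm}

The constant in \eqref{sharp} is attained: for \eqref{model} with $n=1$ and $f=x^2$, one has $(u^*)''=(\lambda^*-x^2)^+$. Part $(iii)$ can fail when $F\equiv0$ \cite[Section 2]{Hynd}.

Several related results are known. Possama\"i, Soner and Touzi \cite{PST} constructed $C^{1,1}$ eigenfunctions for linear $F$, quadratic $f$ and certain polytopes $K$. Safdari \cite{Safdari} obtained $W^{2,\infty}$ regularity, without strict convexity of the constraint, for Dirichlet problems that are equivalent to double obstacle problems. Uniqueness up to a constant is known for a semilinear equation of portfolio selection in which $K$ is a box; see \cite{CDJQ} and \cite[Proposition 1]{CQ}.

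Next we ask whether $D^2u$ is continuous across the boundary of
$$
\Omega:=\{x\in\R^n: H(Du(x))<0\}.
$$
This is the {\it principle of smooth fit}. Soner and Shreve \cite{SS} proved it for the discounted form of \eqref{model} with $n=2$ and uniformly convex $f$, and showed that $\partial\Omega$ is then a $C^{2,\alpha}$ curve. The results we know of for $n\ge3$ require either rotational symmetry \cite{Kruk,Hynd12,Hynd} or a flat constraint. The latter case includes control in a single direction \cite{SS2} and the recent work of Chen and Qian \cite{CQ}, who prove $C^{2,\alpha}$ regularity for a box constraint near free boundary points where only one face is active. We treat curved constraints in all dimensions, with or without discounting.

\begin{thm}\label{T2}
Let $f,H\in C^\infty(\R^n)$ have positive definite hessians, with $f$ superlinear and $H$ as in \eqref{Hass}. Let $\lambda\in\R$ and $\delta\ge0$, and suppose $u$ is a convex solution of
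\begin{equation}\label{lap}
\max\{\lambda+\delta u-\Delta u-f(x),H(Du)\}=0,\quad x\in\R^n
\end{equation}
that satisfies \eqref{growth}.\\
(i) $\Omega$ is a bounded domain with $C^\infty$ boundary, and $DH(Du)$ points strictly outward along $\partial\Omega$. Moreover, $Du:\Ob\to K$ is a homeomorphism.\\
(ii) $u\in C^{2,1}_{\rm loc}(\R^n)$, and $u$ is $C^\infty$ up to $\partial\Omega$ from each side.\\
(iii) $u$ is not $C^3$ in a neighborhood of any point of $\partial\Omega$.
\end{thm}

By Theorem \ref{T1}, the case $\delta=0$ covers every eigenfunction. For \eqref{model} one takes $H(p)=|p|^2-1$; the same $H$ with $\lambda=0$ and $\delta=1$ gives the equation of \cite{SS}, where less smoothness of $f$ is assumed. A linear change of variables extends Theorem \ref{T2} to all linear, uniformly elliptic $F$. We do not prove it for nonlinear $F$.

Two ideas in our proof come from \cite{SS}: to view $\phi=-H(Du)$ as the solution of an obstacle problem, and to follow the flow of $DH(Du)$. The difficulty is that the right hand side of this obstacle problem involves $D^2u$, so it is not known beforehand to be continuous or positive. Our new ingredient is the estimate $\Delta\sqrt\phi\ge-C$, which we derive from an upper bound on $\Delta^2\phi$. It gives $D^2u\ge c\sqrt\phi\,I_n$, and hence a Lipschitz, nondegenerate free boundary.

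Our last result concerns the quantities
\begin{align*}
\lambda_-&:=\sup\Big\{\inf_{\R^n}\,[f-F(D^2\psi)]:\ \psi\in C^2(\R^n),\ H(D\psi)\le0\Big\},\\
\lambda_+&:=\inf\Big\{\sup_{H(D\psi)<0}[f-F(D^2\psi)]:\ \psi\in C^2(\R^n),\ \liminf_{|x|\to\infty}\psi/\ell\ge1\Big\}.
\end{align*}
Hynd proved $\lambda_-\le\lambda^*\le\lambda_+$, with equality on the right if some eigenfunction has bounded second derivatives. For nonlinear $F$, he did not obtain equality on the left.

\begin{thm}\label{T3}
Under the hypotheses of Theorem \ref{T1}, if $\theta>0$ then $\lambda_-=\lambda^*=\lambda_+$.
\end{thm}

Sections \ref{S2}, \ref{S3} and \ref{S4} establish the three parts of Theorem \ref{T1} in turn. Theorem \ref{T2} is proved in section \ref{S5} and Theorem \ref{T3} in section \ref{S6}.

\section{Existence of an eigenvalue}\label{S2}

We will deduce part $(i)$ of Theorem \ref{T1} from the strictly convex case, which is contained in Theorem 1.1, Proposition 2.3 and section 3 of \cite{Hynd}.

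\begin{prop}[Hynd]\label{known}
Under the hypotheses of Theorem \ref{T1}, suppose $K$ is strictly convex. Then part (i) of that theorem holds, and $\min f\le\lambda^*\le-F(I_n)+\max_Kf$. In addition:\\
(a) if \eqref{eig} has a subsolution, then $\lambda\le\lambda^*$;\\
(b) if \eqref{eig} has a supersolution $v$ with $\liminf_{|x|\to\infty}v/\ell\ge1$, then $\lambda\ge\lambda^*$.
\end{prop}

We also use the standard fact that a continuous solution of $H(Dv)\le0$ satisfies
\begin{equation}\label{lip}
v(x)-v(y)\le\ell(x-y),\quad x,y\in\R^n.
\end{equation}
The proof in \cite[Lemma 2.1]{Hynd} makes no use of strict convexity.

In order to handle \eqref{eig} and \eqref{lap} together, we consider
\begin{equation}\label{gen}
\max\{\kappa(x)+F(D^2u),H(Du)\}=0,\quad x\in\R^n,
\end{equation}
where $\kappa$ is continuous and tends to $-\infty$ at infinity.

\begin{lem}\label{contact}
Let $u$ satisfy \eqref{gen} and \eqref{growth}, and let $p\in\inte K$. Then $u(x)-p\cdot x$ attains its minimum, and each minimizer belongs to the compact set $\{\kappa\ge0\}$.
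\end{lem}
\begin{proof}
There is $\tau<1$ with $p\cdot x\le\tau\ell(x)$ for all $x$, so $u(x)-p\cdot x\to\infty$ as $|x|\to\infty$. At a minimizer $x$, the supersolution property gives $\max\{\kappa(x),H(p)\}\ge0$, while $H(p)<0$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{T1}]
1. We may assume $H=\gamma-1$, where $\gamma$ is the Minkowski gauge of $K$. Set $H_j(p):=H(p)+|p|^2/j$. The sets $K_j:=\{H_j\le0\}\subset K$ are strictly convex, and for each $\tau\in(0,1)$ we have $\tau K\subset\inte K_j$ when $j$ is large. Let $\lambda_j$ be the corresponding eigenvalues and $u_j$ convex eigenfunctions with $u_j(0)=0$.

We have $\min f\le\lambda_j\le\Lambda:=-F(I_n)+\max_Kf$, and each $u_j$ satisfies \eqref{lip}. Along a subsequence, $\lambda_j\to\lambda^*$ and $u_j\to u^*$ locally uniformly. By stability, $u^*$ is a convex solution of \eqref{eig} with $\lambda=\lambda^*$. For $p\in\inte K$ and large $j$, Lemma \ref{contact} gives
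$$
u_j(x)-p\cdot x\ge\min_{f(y)\le\Lambda}\{u_j(y)-p\cdot y\}\ge-C,
$$
with $C$ independent of $x$, $p$ and $j$. Hence $\ell-C\le u^*\le\ell$, and \eqref{growth} holds.

2. We check that $(a)$ and $(b)$ remain true for $K$; the uniqueness of $\lambda^*$ follows from them. If $v$ is a subsolution of \eqref{eig} and $\tau\in(0,1)$, then for large $j$ the function $\tau v$ is a subsolution for $H_j$ with eigenvalue $\tau\lambda+(1-\tau)\min f$. This number is therefore at most $\lambda_j$. Sending $j\to\infty$ and $\tau\to1$ gives $(a)$. Since $H_j\ge H$ and $K_j\subset K$, a function $v$ as in $(b)$ has the same properties with respect to $H_j$. Thus $\lambda\ge\lambda_j$, which gives $(b)$.
\end{proof}

\section{Second derivative bounds}\label{S3}

Throughout this section, $\theta_0>0$ and $u$ is a convex solution of \eqref{gen} satisfying \eqref{growth}. We work with the Legendre transform of $u$ on $\inte K$, where the constraint is never active. Partial Legendre transforms are used for a similar purpose in \cite{CQ} when $K$ is a box.

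\begin{prop}\label{C11}
The function $u$ is differentiable, and $Du$ is Lipschitz with constant at most $\max\kappa/\theta_0$.
\end{prop}
\begin{proof}
Let $w(p):=\sup_x\{p\cdot x-u(x)\}$. By Lemma \ref{contact}, $\max\kappa\ge0$ and $w$ is finite, hence continuous, on $\inte K$. By \eqref{lip}, $w=+\infty$ outside $K$. Fix $L>\max\kappa/\theta_0$. We claim that $w(q)-|q|^2/(2L)$ is convex on $\inte K$.

If not, we can subtract an affine function from it to obtain a function $\psi$ which is negative at both ends of a segment $\{q_0+se:0\le s\le s_1\}\subset\inte K$ and positive somewhere on it. Here $|e|=1$. Write $q=q_0+se+q'$ with $q'\perp e$. Choose $r>0$ small, then $\epsilon\in(0,1/(2L))$ small, and then $m$ large, so that
$$
\psi(q)+\epsilon s^2-m|q'|^2
$$
is negative on the boundary of the cylinder $\{0\le s\le s_1,\ |q'|\le r\}\subset\inte K$. This function then has a maximum at an interior point $p$. Consequently, for some $x\in\R^n$ and all $q$ near $p$,
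$$
w(q)\le w(p)+x\cdot(q-p)+\tfrac12A(q-p)\cdot(q-p),
$$
where $A:=L^{-1}I_n-2\epsilon\, e\otimes e+2m(I_n-e\otimes e)$. Note that $A>0$ and $A^{-1}\ge L\,e\otimes e$.

As $w$ is convex, $x=Dw(p)$ and $u(x)=p\cdot x-w(p)$. For small $z$, the choice $q=p+A^{-1}z$ gives
$$
u(x+z)\ge q\cdot(x+z)-w(q)\ge u(x)+p\cdot z+\tfrac12A^{-1}z\cdot z.
$$
Since $u$ is a supersolution and $H(p)<0$, we find $\kappa(x)\ge-F(A^{-1})\ge\theta_0L$. This contradicts the choice of $L$ and proves the claim.

The values of the lower semicontinuous convex function $w$ on $\partial K$ are its radial limits. So $w-|\cdot|^2/(2L)$ is convex on $\R^n$. By duality \cite[Proposition 12.60]{RW}, $u$ has an $L$-Lipschitz gradient.
\end{proof}

Part $(ii)$ of Theorem \ref{T1} is the case $\kappa=\lambda^*-f$. Evaluating \eqref{gen} at the points where $u$ is twice differentiable, we also see that
\begin{equation}\label{ae}
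\kappa+F(D^2u)\le0\ \text{ a.e. in }\R^n,\qquad\kappa+F(D^2u)=0\ \text{ a.e. in }\Omega.
\end{equation}
The formula in the next corollary is a version of the extension formula of \cite{Hynd}.

\begin{cor}\label{Omega}
The set $\Omega$ is open, bounded and connected, and $Du(\Omega)=\inte K$. Moreover,
\begin{equation}\label{ext}
u(x)=\min_{y\in\Ob}\{u(y)+\ell(x-y)\},\quad x\in\R^n.
\end{equation}
\end{cor}
\begin{proof}
The fiber $\{Du=p\}$ is the convex set of minimizers of $u(x)-p\cdot x$. So Lemma \ref{contact} shows that the open set $\Omega$ is bounded and that $Du(\Omega)=\inte K$. Suppose $\Omega$ is the disjoint union of open sets $\Omega_1$ and $\Omega_2$. The images $Du(\Omega_i)$ are disjoint because the fibers are connected. They are relatively closed in $\inte K$ because $Du(\Omega_i)=Du(\Ob_i)\cap\inte K$ and $\Ob_i$ is compact. Hence one of them is empty.

For $\tau\in(0,1)$, let $y_\tau$ minimize $u(y)+\tau\ell(x-y)$ over $\R^n$. Then $Du(y_\tau)\in\tau\,\partial\ell(x-y_\tau)\subset\tau K$, so $y_\tau\in\Omega$. Also $u(y_\tau)+\tau\ell(x-y_\tau)\le u(x)$. Letting $\tau\to1$ along a sequence and recalling \eqref{lip}, we obtain \eqref{ext}.
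\end{proof}

\section{Uniqueness of eigenfunctions}\label{S4}

Now suppose $\theta>0$. We write $u=u^*$ and $\lambda=\lambda^*$, and let $v$ be an arbitrary eigenfunction. The strong maximum principle is only available in $\Omega$, so the main task is to show that $u-v$ attains its supremum there. We do this by composing $u$ with a convex function of slope less than one, in the spirit of the classical Kruzhkov change of unknown. First we record a standard consequence of the theorem on sums.

\begin{lem}\label{touch}
Let $\psi$ be $C^{1,1}$ near $x_0$, with $H(D\psi(x_0))<0$. Suppose $\lambda+F(D^2\psi)-f\le-\sigma$ almost everywhere near $x_0$, for some $\sigma>0$. Then $\psi-v$ does not have a local maximum at $x_0$.
\end{lem}
\begin{proof}
Suppose it does. Subtracting $|x-x_0|^4$ from $\psi$ and decreasing $\sigma$, we may assume the maximum is strict. By Jensen's lemma \cite[Lemma A.3]{CIL}, the inequality for $\psi$ holds in the viscosity sense. Let $(x_\eta,y_\eta)$ maximize $\psi(x)-v(y)-|x-y|^2/(2\eta)$ for $x,y$ in a small closed ball about $x_0$. Both points tend to $x_0$ as $\eta\to0$, and $p_\eta:=(x_\eta-y_\eta)/\eta=D\psi(x_\eta)$. In particular, $H(p_\eta)<0$ for small $\eta$. Theorem 3.2 of \cite{CIL} provides $X\le Y$ with $(p_\eta,X)\in\overline J^{2,+}\psi(x_\eta)$ and $(p_\eta,Y)\in\overline J^{2,-}v(y_\eta)$. Therefore
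$$
f(y_\eta)\le\lambda+F(Y)\le\lambda+F(X)\le f(x_\eta)-\sigma,
$$
which is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem \ref{T1}]
1. Choose $\rho>0$ with $\overline B_\rho(0)\subset\inte K$. Then $\Gamma:=\{|Du|\le\rho\}$ is a nonempty compact subset of $\Omega$. Fix $a>2(\lambda-\min f)/(\theta\rho^2)$, and set
$$
m:=\max_{\{f\le\lambda\}}u,\qquad E:=e^{a(m-u)},\qquad\psi_\epsilon:=(1-\epsilon)u+\frac\epsilon aE.
$$
Since $E$ is bounded, $t:=1-\epsilon(1+E)$ takes values in $(0,1)$ for small $\epsilon>0$. We have
$$
D\psi_\epsilon=tDu\in\inte K,\qquad D^2\psi_\epsilon=tD^2u+\epsilon aE\,Du\otimes Du.
$$
By \eqref{Fass} and \eqref{ae}, almost everywhere
$$
\lambda+F(D^2\psi_\epsilon)-f\le\epsilon\left[(1+E)(\lambda-f)-\theta aE|Du|^2\right].
$$
The right hand side is continuous, and it is negative outside $\Gamma$. This is clear where $f>\lambda$. Where $f\le\lambda$, it follows from $1+E\le2E$ and the choice of $a$.

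By \eqref{growth}, $\psi_\epsilon-v\to-\infty$ at infinity, and by Lemma \ref{touch} its maximum is attained in $\Gamma$. Sending $\epsilon\to0$ gives $\sup_{\R^n}(u-v)=\max_\Gamma(u-v)$. After adding a constant to $v$, we have $u\le v$ on $\R^n$ with equality at some point of $\Omega$.

2. We use Hopf's barrier to show that $u=v$ in $\Omega$. Otherwise, as $\Omega$ is connected, there is a ball $\overline B_r(z)\subset\Omega$ on which $u<v$ except at a single point $x_0\in\partial B_r(z)$, where $u=v$. Choose $s<r/2$ with $\overline B_s(x_0)\subset\Omega$, and let
$$
\chi(x):=e^{-\beta|x-z|^2}-e^{-\beta r^2},\qquad\beta>2n\Theta/(\theta r^2).
$$
Almost everywhere in $B_s(x_0)$,
$$
\lambda+F(D^2u+\epsilon D^2\chi)-f\le-\epsilon\beta(\theta\beta r^2-2n\Theta)e^{-\beta|x-z|^2}.
$$
For small $\epsilon>0$ we also have $H(Du+\epsilon D\chi)<0$ on $\overline B_s(x_0)$. Furthermore, $u+\epsilon\chi-v<0$ on $\partial B_s(x_0)$, because $u-v$ has a negative maximum on the part of this sphere in $\overline B_r(z)$ and $\chi<0$ on the rest. But $u+\epsilon\chi-v$ vanishes at $x_0$. It thus has an interior maximum, contrary to Lemma \ref{touch}.

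3. Finally, \eqref{lip} and \eqref{ext} give
$$
v(x)\le\min_{y\in\Ob}\{v(y)+\ell(x-y)\}=\min_{y\in\Ob}\{u(y)+\ell(x-y)\}=u(x)
$$
for every $x$. Hence $u=v$.
\end{proof}

\section{Regularity of solutions and of the free boundary}\label{S5}

In this section we assume the hypotheses of Theorem \ref{T2}. The results of section \ref{S3} apply with $\kappa:=\lambda+\delta u-f$. Thus $0\le D^2u\le LI_n$ for some $L>0$, and $\Delta u\ge\kappa$ almost everywhere. In $\Omega$ we have $\Delta u=\kappa$, so $u\in C^\infty(\Omega)$. The positive constants $c,C$ below may depend on $u$ and the data, but not on the point considered.

\subsection{Preliminaries}

Define
$$
\phi:=-H(Du),\quad b:=DH(Du),\quad A:=D^2H(Du),\quad M:=D^2u,\quad d:=\dist(\cdot,\partial\Omega).
$$
The functions $\phi$ and $b$ are bounded and Lipschitz on $\R^n$, $\phi\ge0$, and $\Omega=\{\phi>0\}$. In $\Omega$,
\begin{equation}\label{h}
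D\phi=-Mb,\qquad\Delta\phi=h:=-\tr(AM^2)-b\cdot(\delta Du-Df).
\end{equation}
Note that $h$ is bounded. Since $M^2\le LM$, we also have
\begin{equation}\label{mono}
|D\phi|^2\le-L\,b\cdot D\phi\quad\text{in }\Omega.
\end{equation}

\begin{lem}\label{fit}
$D\phi(x)\to0$ as $d(x)\to0$ with $x\in\Omega$.
\end{lem}
\begin{proof}
1. Suppose that the upper limit $a$ of $|D\phi|$ is positive. Choose $x_k\in\Omega$ with $x_k\to x_0\in\partial\Omega$ and $D\phi(x_k)\to\xi$, where $|\xi|=a$. Put $r_k:=d(x_k)$ and $\nu:=b(x_0)$. By \eqref{mono}, $\xi\cdot\nu<0$. Let
$$
u_k(y):=\frac{u(x_k+r_ky)-u(x_k)-r_kDu(x_k)\cdot y}{r_k^2},\qquad\phi_k(y):=\frac{\phi(x_k+r_ky)}{r_k}.
$$
The $\phi_k$ are uniformly Lipschitz and $\phi_k(0)$ is bounded. Along a subsequence, $\phi_k\to\Phi\ge0$ locally uniformly and $u_k\to U$ in $C^1_{\rm loc}(\R^n)$, with $0\le D^2U\le LI_n$. Taylor's formula for $H$ gives $\phi_k(y)=\phi_k(0)-b(x_k)\cdot Du_k(y)+O(r_k|y|^2)$. Hence
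\begin{equation}\label{blow}
\Phi=\Phi(0)-\nu\cdot DU.
\end{equation}
Each compact subset of $W:=B_1(0)\cup\{\Phi>0\}$ lies in $\{\phi_k>0\}$ for large $k$. Therefore $\Delta U\ge\kappa(x_0)$ almost everywhere in $\R^n$, with equality in $W$.

2. As $|\Delta\phi_k|\le Cr_k$ in $\{\phi_k>0\}$, the limit $\Phi$ is harmonic in $W$ and $\phi_k\to\Phi$ in $C^1_{\rm loc}(W)$. In particular $D\Phi(0)=\xi\ne0$, which forces $\Phi(0)>0$. Since $d(x_k+r_ky)\to0$ for each $y$, we also have $|D\Phi|\le a$ in $W$.

Let $V$ be the component of $\{\Phi>0\}$ containing $0$. The harmonic function $\xi\cdot D\Phi\le a^2$ attains the value $a^2$ at $0$. So it equals $a^2$ throughout $V$, and $D\Phi=\xi$ there. Since $\Phi=0$ on $\partial V$, it follows that $V$ is the half space $\{y:\Phi(0)+\xi\cdot y>0\}$.

3. The continuous function $\Phi\ge0$ is harmonic where it is positive, and so it is subharmonic on $\R^n$. By \eqref{blow},
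$$
\nu\cdot D(\Delta U)=-\Delta\Phi\le0
$$
in the sense of distributions. Thus $\Delta U(y)\le\Delta U(y-j\nu)$ for almost every $y$ and all $j\in\mathbb N$. As $\xi\cdot\nu<0$, we have $y-j\nu\in V$ for large $j$. We conclude that $\Delta U\le\kappa(x_0)$, so $\Delta U$ is constant. But then $\Phi$ is a nonnegative harmonic function on $\R^n$, hence constant. This contradicts $\xi\ne0$.
\end{proof}

The first assertion of the next lemma is a removability statement of Rad\'o type; compare \cite{JL}.

\begin{lem}\label{obst}
We have $\phi\in W^{2,p}_{\rm loc}(\R^n)$ for all $p<\infty$, and $\Delta\phi=h\mathbf 1_\Omega$. Moreover, $|D\phi|^2\le C\phi$.
\end{lem}
\begin{proof}
By Lemma \ref{fit}, $\phi\in C^1(\R^n)$ and $D\phi=0$ outside $\Omega$. Let $\Lambda:=\sup_\Omega|h|$. Suppose $\phi-P$ has a local minimum at $x_0$, where $P$ is a quadratic polynomial with $\Delta P>\Lambda$. Subtracting a small multiple of $|x-x_0|^2$ from $P$, we may assume that the minimum is strict and $D^2P$ is invertible. Necessarily $x_0\notin\Omega$, so $x_0$ is the unique critical point of $P$.

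For small $z$, the function $\phi-P(\cdot-z)$ has a local minimum at some $x_z$. Again $x_z\notin\Omega$, so $DP(x_z-z)=0$ and $x_z=x_0+z$. Thus $\phi$ vanishes near $x_0$, and $D^2P\le0$, a contradiction. The same argument applies to $-\phi$. Hence $-\Lambda\le\Delta\phi\le\Lambda$ in the viscosity sense, and so in the sense of distributions. It follows that $\phi\in W^{2,p}_{\rm loc}$, and then $D^2\phi=0$ almost everywhere on $\{D\phi=0\}\supset\R^n\setminus\Omega$.

Let $\psi\ge0$ be the harmonic function in $B_r(x)$ that equals $\phi$ on the boundary. Then $|D\psi(x)|\le n\psi(x)/r$, $|\phi-\psi|\le Cr^2$ and $|D(\phi-\psi)(x)|\le Cr$. So $|D\phi(x)|\le C(\phi(x)/r+r)$, and for $x\in\Omega$ we take $r=\sqrt{\phi(x)}$.
\end{proof}

\subsection{A lower bound on the hessian}

From now on we write $v:=\sqrt\phi$. By Lemma \ref{obst}, $|Dv|\le C$ in $\Omega$.

\begin{lem}\label{bih}
$\Delta h\le C$ in $\Omega$.
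\end{lem}
\begin{proof}
The quantities $M$, $\Delta Du=\delta Du-Df$ and $\Delta M=\delta M-D^2f$ are bounded in $\Omega$. Hence any smooth function of $(x,Du(x))$ has bounded gradient and Laplacian there. This applies to $A$ and to the last term of $h$ in \eqref{h}. Since $D^2H\ge\sigma I_n$ on $K$ for some $\sigma>0$,
\begin{align*}
\Delta\tr(AM^2)&=2\sum_k\tr(AM_{x_k}^2)+2\sum_k\tr\big(A_{x_k}(MM_{x_k}+M_{x_k}M)\big)+O(1)\\
&\ge2\sigma|D^3u|^2-C|D^3u|-C.
\end{align*}
The last expression is bounded from below.
\end{proof}

The following is our key estimate. It is in the tradition of the one-sided bounds of Aronson and B\'enilan \cite{AB} and Modica \cite{Modica}.

\begin{prop}\label{key}
$\Delta v\ge-C$ in $\Omega$.
\end{prop}
\begin{proof}
Set $z:=\Delta v$, so that
\begin{equation}\label{hz}
h=2vz+2|Dv|^2.
\end{equation}
Taking the Laplacian gives
$$
\tfrac12\Delta h=v\Delta z+4Dv\cdot Dz+z^2+2|D^2v|^2.
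$$
Let $\mathcal L\psi:=v\Delta\psi+4Dv\cdot D\psi$. By Lemma \ref{bih} and the inequality $|D^2v|^2\ge z^2/n$, there is $C_0>0$ with
$$
\mathcal Lz\le C_0-(1+2/n)z^2.
$$
For $s:=1+1/n\in(1,2]$, we compute
$$
\mathcal L(v^{-s})=-sv^{-s}z+s(s-3)v^{-s-1}|Dv|^2\le-sv^{-s}z.
$$

Fix $\eta>0$ and consider $Z:=z+\eta v^{-s}$. By \eqref{hz}, $|z|\le C/v$. As $s>1$, the function $Z$ tends to $+\infty$ at $\partial\Omega$ and has a minimum at some $x_\eta\in\Omega$. Suppose this minimum is negative. Then at $x_\eta$ we have $0<\eta v^{-s}<-z$, and so
$$
0\le\mathcal LZ\le C_0-(1+2/n)z^2+sz^2=C_0-z^2/n.
$$
Thus $Z(x_\eta)\ge z(x_\eta)\ge-\sqrt{nC_0}$. In all cases, then, $Z\ge-\sqrt{nC_0}$ in $\Omega$. Now let $\eta\to0$.
\end{proof}

\begin{cor}\label{lower}
$D^2u\ge cvI_n$ in $\Omega$.
\end{cor}
\begin{proof}
There is $c_0>0$ such that $(\Delta-\delta)u_{ee}=-f_{ee}\le-c_0$ in $\Omega$ for all unit vectors $e$. By Proposition \ref{key}, $(\Delta-\delta)(u_{ee}-cv)<0$ for a small $c>0$ independent of $e$. Since $u_{ee}\ge0$ and $v\to0$ at $\partial\Omega$, a negative infimum of $u_{ee}-cv$ would be attained in $\Omega$. The strict inequality rules this out.
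\end{proof}

Let $S:=\{0<\phi<-H(0)/2\}$. In $S$, the convexity of $H$ gives $b\cdot Du\ge H(Du)-H(0)\ge-H(0)/2$, and so $|b|\ge c$. By \eqref{h} and Corollary \ref{lower},
\begin{equation}\label{trans}
-b\cdot Dv=\frac{Mb\cdot b}{2v}\ge c\quad\text{in }S.
\end{equation}

\begin{cor}\label{geom}
(i) $cd\le v\le Cd$ in $\Omega$.\\
(ii) $h\ge c$ at all points of $\Omega$ sufficiently close to $\partial\Omega$.\\
(iii) $\Omega$ is a Lipschitz domain. Near each $x_0\in\partial\Omega$, its complement contains an open cone with vertex $x_0$ and axis $b(x_0)$.
\end{cor}
\begin{proof}
The upper bound in $(i)$ follows from $|Dv|\le C$. By \eqref{trans}, the trajectory of the bounded field $b$ from $x\in S$ reaches $\partial\Omega$ by time $v(x)/c$. This gives the lower bound in $S$, and it is trivial in $\Omega\setminus S$. Next, \eqref{trans} implies $|Dv|\ge c$ in $S$, so \eqref{hz} and Proposition \ref{key} yield $h\ge c-Cv$ there. This proves $(ii)$.

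For $(iii)$, we use \eqref{trans}, the bound on $Dv$ and the continuity of $b$. They provide a ball $B$ about $x_0$ and an open circular cone $\mathcal C$ with axis $b(x_0)$ such that $e\cdot Dv\le0$ in $B\cap\Omega$ for all $e\in\mathcal C$. Hence $\phi$ is nonincreasing in $B$ along each direction of $\mathcal C$. For every $y\in B\cap\partial\Omega$, it follows that $\phi=0$ on $B\cap(y+\mathcal C)$ and $\phi>0$ on $B\cap(y-\mathcal C)$. So near $x_0$, the set $\Omega$ is the subgraph of a Lipschitz function in the direction $b(x_0)$.
\end{proof}

\subsection{Higher regularity}

We will use the Hardy--Littlewood criterion: if $G$ is a bounded Lipschitz domain, $0<\alpha<1$ and $|Dg|\le C\dist(\cdot,\partial G)^{\alpha-1}$ in $G$, then $g\in C^{0,\alpha}(\overline G)$. The next lemma gains one derivative by integrating along $b$.

\begin{lem}\label{gain}
Let $k\ge1$ and $0<\alpha<1$. If $u,\phi\in C^{k,\alpha}(\Ob)$, then $u\in C^{k+1,\alpha}(\Ob)$.
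\end{lem}
\begin{proof}
1. Fix $x\in\Omega$ and put $r:=d(x)/2$. Suppose that in $B_r(x)$ a function $\psi$ satisfies $|\psi(x)|\le C$ and $|\psi-\psi(x)|\le Cr^\alpha$, and that $(\Delta-\delta)\psi$ has $C^1$ norm at most $C$. Interior Schauder estimates for $\psi-\psi(x)$ then give
\begin{equation}\label{schauder}
r|D\psi(x)|+r^2|D^2\psi(x)|\le Cr^\alpha.
\end{equation}
Let $\beta$ be a multi-index of order $k$. As $(\Delta-\delta)\partial^\beta u=-\partial^\beta f$, we may take $\psi=\partial^\beta u$. Thus $|D^{k+1}u|\le Cd^{\alpha-1}$ in $\Omega$.

2. By the chain rule, $\partial^\beta\phi+b\cdot D\partial^\beta u$ is a smooth function of $Du,\dots,D^ku$. Hence $b\cdot D\partial^\beta u\in C^{0,\alpha}(\Ob)$. Now freeze the field at $x$ and let
$$
\psi(y):=b(x)\cdot D\partial^\beta u(y).
$$
Since $b$ is Lipschitz, step 1 shows that $|\psi-b\cdot D\partial^\beta u|\le Cr^\alpha$ in $B_r(x)$. So \eqref{schauder} applies to this $\psi$ too. In view of Corollary \ref{geom}$(i)$, every partial derivative $g$ of $u$ of order $k+2$ satisfies
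$$
|b\cdot Dg|\le Cv^{\alpha-2}\quad\text{in }\Omega.
$$

3. Follow the trajectory of $-b$ from $x\in S$. By \eqref{trans}, $v$ increases at rate at least $c$ until the trajectory reaches the compact set $\Omega\setminus S$, on which $g$ is bounded. Therefore
$$
|g(x)|\le C+C\int_0^\infty(v(x)+ct)^{\alpha-2}dt\le Cd(x)^{\alpha-1}.
$$
The Hardy--Littlewood criterion now gives $D^{k+1}u\in C^{0,\alpha}(\Ob)$.
\end{proof}

We need two known results on the obstacle problem. Suppose that, near a boundary point of the Lipschitz domain $\{\phi>0\}$, a function $\phi\ge0$ in $W^{2,p}$ ($p>n$) solves $\Delta\phi=h\mathbf 1_{\{\phi>0\}}$ with $h\ge c>0$.
\begin{itemize}
\item[(A)] If $h\in C^{0,\alpha}$, the free boundary is locally $C^{1,\alpha'}$ for some $\alpha'>0$.
\item[(B)] If $h\in C^{m,\alpha}$ with $m\ge1$, the free boundary is $C^1$, and $\phi$ is $C^2$ up to it, then the free boundary is $C^{m+1,\alpha}$.
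\end{itemize}
Statement (A) is Caffarelli's theorem \cite{Caff} in the form given in \cite[Theorem 1.1]{FGS}. There are no singular points here, since the blow-up at such a point is a nonzero polynomial and cannot vanish on an open cone. Statement (B) is due to Kinderlehrer and Nirenberg \cite{KN}. Both are trivial when $n=1$.

\begin{proof}[Proof of Theorem \ref{T2}]
1. By Lemma \ref{obst}, $u,\phi\in C^{1,\alpha}(\Ob)$, and so $u\in C^{2,\alpha}(\Ob)$ by Lemma \ref{gain}. Assume inductively that $u\in C^{k,\alpha}(\Ob)$ for some $k\ge2$ and $\alpha\in(0,1)$. Then $h\in C^{k-2,\alpha}(\Ob)$. Extend $h$ to $\R^n$ in the same class; it is positive near $\partial\Omega$ by Corollary \ref{geom}$(ii)$. Observe also that
$$
\Delta\phi_{x_i}=\partial_{x_i}h\ \text{ in }\Omega,\qquad\phi_{x_i}=0\ \text{ on }\partial\Omega,\qquad\phi_{x_i}\in W^{1,2}(\Omega)\cap C(\Ob).
$$
If $k=2$, then (A) gives $\partial\Omega\in C^{1,\alpha}$ after decreasing $\alpha$, and \cite[Theorem 8.34]{GT} gives $\phi\in C^{2,\alpha}(\Ob)$. If $k\ge3$, the case $k=2$ allows us to use (B). Hence $\partial\Omega\in C^{k-1,\alpha}$, and \cite[Theorem 6.19]{GT} gives $\phi\in C^{k,\alpha}(\Ob)$. In either case $u\in C^{k+1,\alpha}(\Ob)$ by Lemma \ref{gain}.

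We conclude that $\partial\Omega$ is $C^\infty$ and $u\in C^\infty(\Ob)$. By Corollary \ref{geom}$(iii)$, $b$ points strictly outward along $\partial\Omega$.

2. The fibers of $Du$ are convex and $D^2u>0$ in $\Omega$. So $Du:\Omega\to\inte K$ is a diffeomorphism. By Corollary \ref{lower} and the convexity of $H$, its inverse $Y$ satisfies
$$
|DY(p)|\le C(-H(p))^{-1/2}\le C\dist(p,\partial K)^{-1/2}.
$$
Thus $Y$ extends continuously to $K$, and the extension is the inverse of $Du:\Ob\to K$. This completes the proof of $(i)$.

3. Let $y\in\partial\Omega$ and $p=Du(y)$. As $b(y)$ is an outward normal to $K$ at $p$, we have $\ell(b(y))=p\cdot b(y)$. Convexity and \eqref{lip} then give $u(y+tb(y))=u(y)+tp\cdot b(y)$ for $t\ge0$. The supporting plane at $y$ touches the graph of $u$ along this ray, and so
\begin{equation}\label{ray}
Du(T(y,t))=Du(y),\qquad\text{where }T(y,t):=y+tb(y).
\end{equation}
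We claim that the smooth, proper map $T:\partial\Omega\times[0,\infty)\to\R^n\setminus\Omega$ is a diffeomorphism.

It is injective by \eqref{ray} and step 2. Given $x\notin\Ob$, let $y$ attain the minimum in \eqref{ext}. By \eqref{lip}, $y$ minimizes $u+\ell(x-\cdot)$ over all of $\R^n$, so $Du(y)\in\partial\ell(x-y)$. This means that $Du(y)\in\partial K$ and that $x-y$ is an outward normal there. Hence $y\in\partial\Omega$ and $x=T(y,t)$ for some $t>0$.

Lastly, let $M$ denote the hessian taken from inside $\Omega$. On $\partial\Omega$ we have $Mb=-D\phi=0$. So for $\zeta$ tangent to $\partial\Omega$ at $y$ and $s\in\R$,
$$
DT(y,t)(\zeta,s)=\zeta+tAM\zeta+sb=(I_n+tAM)(\zeta+sb).
$$
The matrix $AM$ is similar to $A^{1/2}MA^{1/2}\ge0$, and $b$ is transversal to $\partial\Omega$. Therefore $DT$ is invertible, which proves the claim. By \eqref{ray}, $u$ is $C^\infty$ on $\R^n\setminus\Omega$ up to the boundary.

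4. Because $Du$ is continuous, the two one-sided hessians at a point of $\partial\Omega$ agree on tangent vectors. Both annihilate the transversal vector $b$, since $D\phi=0$ there. So they coincide, and $(ii)$ follows. If $u$ were $C^3$ near a point of $\partial\Omega$, then $\Delta\phi$ would be continuous there. But $\Delta\phi\ge c$ on one side and $\Delta\phi=0$ on the other. This proves $(iii)$.
\end{proof}

\section{Minmax formulae}\label{S6}

It remains to prove Theorem \ref{T3}. Statements $(a)$ and $(b)$ of Proposition \ref{known}, which we extended to general $K$ in section \ref{S2}, immediately give $\lambda_-\le\lambda^*\le\lambda_+$. Let $u^\epsilon$ and $f^\epsilon$ be the standard mollifications of $u^*$ and $f$. By convexity, $Du^\epsilon\in K$, $D^2u^\epsilon\ge0$ and $f^\epsilon\ge f$.

For $\lambda_+$ we follow \cite[Section 6]{Hynd}. Fix $\tau>1$. Since $Du^*$ is Lipschitz, for small $\epsilon$ the condition $H(\tau Du^\epsilon(x))<0$ implies $B_\epsilon(x)\subset\Omega$. At such $x$, the concavity of $F$ and \eqref{ae} give $F(D^2u^\epsilon)\ge f^\epsilon-\lambda^*\ge f-\lambda^*$. Choosing $\psi=\tau u^\epsilon$, we find $\lambda_+\le\tau\lambda^*-(\tau-1)\min f$. Letting $\tau\to1$ gives $\lambda_+=\lambda^*$.

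For $\lambda_-$, concavity works against us and $u^\epsilon$ must be corrected. Let
$$
g_\epsilon:=\big(\lambda^*+F(D^2u^\epsilon)-f\big)^+.
$$
This function is Lipschitz, and $0\le g_\epsilon\le(\lambda^*-f)^+$. Since $D^2u^\epsilon\to D^2u^*$ almost everywhere, \eqref{ae} implies $g_\epsilon\to0$ in $L^p(\R^n)$ for all $p<\infty$. Choose $R$ so that $f\ge\lambda^*+1$ outside $B_R=B_R(0)$. Let $\mathcal P(N):=\theta\tr N^+-\Theta\tr N^-$ be Pucci's minimal operator, and solve
$$
\mathcal P(D^2\chi_\epsilon)=g_\epsilon\ \text{ in }B_{4R},\qquad\chi_\epsilon=0\ \text{ on }\partial B_{4R}.
$$
As $\mathcal P$ is concave and uniformly elliptic, the theory in \cite[Chapters 3 and 6--8]{CC} applies, and $\chi_\epsilon\in C^2(B_{4R})$. The Aleksandrov--Bakelman--Pucci estimate gives $\chi_\epsilon\to0$ uniformly. The interior $W^{2,p}$ estimate with $p>n$ then gives $\chi_\epsilon\to0$ in $C^1(\overline B_{3R})$. Since $g_\epsilon=0$ outside $B_R$, the Evans--Krylov estimate gives $\chi_\epsilon\to0$ in $C^2(\overline B_{3R}\setminus B_{2R})$.

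Take $\zeta\in C_c^\infty(B_{3R})$ equal to $1$ on $B_{2R}$, and set $\psi_\epsilon:=u^\epsilon+\zeta\chi_\epsilon\in C^2(\R^n)$. By \eqref{Fass}, $F(M+N)\le F(M)-\mathcal P(N)$. Hence
$$
\lambda^*+F(D^2\psi_\epsilon)-f\le0\quad\text{in }B_{2R}.
$$
Outside $B_{2R}$ the left hand side is at most $-1+o(1)$, uniformly. So the inequality holds on $\R^n$ for small $\epsilon$. For fixed $\tau\in(0,1)$ and small $\epsilon$, we also have $\tau D\psi_\epsilon\in K$ everywhere. Thus $\tau\psi_\epsilon$ is admissible in the definition of $\lambda_-$, and
$$
\lambda_-\ge\tau\lambda^*+(1-\tau)\min f.
$$
Letting $\tau\to1$ completes the proof of Theorem \ref{T3}. \qed

\end{document}
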